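\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{introtheo}{Theorem}
\newtheorem{introprop}[introtheo]{Proposition}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{conjno}{Conjecture}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathscr F}\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}\newcommand{\cc}{\mathfrak c}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
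\numberwithin{equation}{section}

\title{\bf On the generalized Brauer--Siegel theorem\\ for singular orders, in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract --}
We prove the generalized Brauer--Siegel theorem for every asymptotically exact family of
orders with planar singularities. This class contains all rings of integers and all rings
$\Z[\alpha]$. No condition is imposed on degrees or Galois groups, non-invertible ideal
classes are counted, and the formula holds for torsion-free modules of any rank, uniformly
in the rank. Singular points contribute new Tsfasman--Vl\u{a}du\c{t} invariants. The theorem
becomes false in embedding dimension three. The main step is a sharp bound for the local
mass of a plane singularity in terms of its multiplicity, obtained by descent along the
conductor.

\medskip
\noindent{\it Keywords:} asymptotic theory of number fields, Brauer--Siegel theorem, orders.

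\noindent{\it 2020 Math. Subj. Classification:} 11R42, 11R54, 11R29.

\section*{Introduction}

Let $K$ be a number field with class number $h(K)$, regulator $R(K)$ and discriminant
$\Delta(K)$, and put $g(K)=\log\sqrt{|\Delta(K)|}$. Siegel and Brauer \cite{Br} showed that
$\log(h(K)R(K))\sim g(K)$ when $[K:\Q]/g(K)\to0$, provided that the fields are Galois or of
bounded degree. When $[K:\Q]/g(K)$ does not tend to $0$, the places of small norm affect the
limit. Tsfasman and Vl\u{a}du\c{t} \cite{TV} call a family $(K_i)$ asymptotically exact if
the numbers of real places, of complex places and of places of each norm $q$, divided by
$g(K_i)$, have limits $\phi_\R,\phi_\C,\phi_q$.

\begin{conjno}[Tsfasman--Vl\u{a}du\c{t}]
In an asymptotically exact family of number fields,
\[\frac{\log(h(K_i)R(K_i))}{g(K_i)}\longrightarrow
1+\sum_q\phi_q\log\frac q{q-1}-\phi_\R\log2-\phi_\C\log2\pi .\]
\end{conjno}

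Griffon, Lebacque and R\'emond \cite[Th\'eor\`eme 1]{GLR} proved this when the Galois
complexity $\xi_{K_i/\Q}$ satisfies $\log\xi_{K_i/\Q}=o(g(K_i))$. Their theorem contains the
earlier unconditional cases due to Tsfasman--Vl\u{a}du\c{t}, Zykin, Lebacque, Dixit and Wong;
see \cite{Di} for further families. The obstacle in these works is a possible real zero of
$\zeta_K$ near $1$. Recent preprints address it directly. OpenAI \cite{OA} excludes such
zeros for quadratic fields. Banks \cite{Ba} obtains an effective Brauer--Siegel theorem for
Galois extensions of a fixed field. Liu \cite{Liu} announces a zero-free half-plane common
to all Dedekind zeta functions, which gives the whole conjecture by \cite[Lemme 2.2]{GLR}.

Our aim is a theorem of which the whole conjecture is the smooth case in rank one. An order
$\OO$ of $K$ is \emph{planar} if $\dim_{\OO/\pp}\pp/\pp^2\le2$ for every maximal ideal $\pp$.
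The maximal order $\OO_K$ is planar, and so is every order $\OO_F[\alpha]$ with $F$ a
subfield of $K$. We put $g(\OO)=\log\sqrt{|\Delta(\OO)|}$ and consider the \emph{mass}
\[\MM_r(\OO)=\sum_{[L]}\Reg(L).\]
The sum is over the isomorphism classes of all finitely generated torsion-free
$\OO$-modules of rank $r$, and $\Reg(L)$ is the covolume of $\Aut(L)$, normalized in
\S\ref{ss:mass}. For an ideal $L$, it is the regulator of the order $\mathrm{End}(L)$ divided
by its number of roots of unity. Thus $\MM_1(\OO_K)=h(K)R(K)/w(K)$, where the number $w(K)$
of roots of unity is negligible because $w(K)\le2[K:\Q]^2$.

Each finite place of $K$ determines a branch of $\OO$. In \S\ref{ss:inv} we attach to this
branch a \emph{type} $t$, which is a pair of finite rings, and rational numbers $Z_r(t)>1$.
The type of a smooth branch is just its norm $q$, and $Z_r(q)=\gamma_r(q)^{-1}$, where
\[\gamma_r(q)=\prod_{j=1}^r(1-q^{-j}).\]
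Asymptotically exact families of orders and their invariants $\phi_t$ are defined as above,
with types in place of norms. Every family has an asymptotically exact subfamily.

\begin{introtheo}\label{th:main}
Let $\FF=(\OO_i)$ be an asymptotically exact family of planar orders. The series in
\[\beta_r(\FF)=r^2+\sum_t\phi_t\log Z_r(t)-\phi_\R\log2-\phi_\C\log2\pi\]
converges, and
\[\lim_{i\to\infty}\ \sup_{r\ge1}\
\left|\frac{\log\MM_r(\OO_i)}{g(\OO_i)}-\beta_r(\FF)\right|=0 .\]
\end{introtheo}

Taking $r=1$ and maximal orders gives the theorem of \cite{GLR} without its hypothesis. In
view of \cite{Liu} we claim no novelty for that case. We nevertheless prove it, by the method
of \cite{OA}, so that none of our results depends on these preprints. All our constants are
effective.

For non-maximal orders, the closest earlier work is that of Yun \cite{Yun}. He gives the class
number formula for $\MM_1(\OO)$ and bounds its local factors for monogenic rings, with an upper
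bound that grows with the local index. See also \cite{CHL} for upper bounds on the number of
ideal classes, and \cite{HP} for a Brauer--Siegel analogue for totally split polynomials. We
show that the effect of the singularities is a power of the index, up to a very small factor
which is bounded independently of $r$.

\begin{introtheo}\label{th:comp}
There is an absolute constant $C$ such that, for every planar order $\OO$ in a field $K$ of
degree $n$ and every $r\ge1$,
\[1\le\frac{\MM_r(\OO)}{[\OO_K:\OO]^{r^2}\,\MM_r(\OO_K)}
\le\left(C\log\Big(2+\frac{\log[\OO_K:\OO]}n\Big)\right)^{n}.\]
For each $n\ge2$ the exponent $n$ is best possible.
\end{introtheo}

Both theorems rest on the following local estimate. The \emph{order} of an element $f$ of a
local ring $(S,\mm)$ is the largest $m$ with $f\in\mm^m$.

\begin{introtheo}\label{th:local}
Let $S$ be a complete regular local ring of dimension $2$ whose residue field has $q$
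elements, and let $f\in S$ be squarefree of order $m\ge1$. For every $r\ge1$,
\[1+\frac mq\le\sum_{fS^r\subset N\subset S^r}[S^r:N]^{-r}\le\gamma_r(q)^{-m},\]
the sum being over submodules of finite index. The upper bound is attained when $f$ is a
product of elements of order $1$.
\end{introtheo}

One would like to drop planarity from Theorem \ref{th:main}. The expected limit in fixed
degree and rank one would then be $1$. This fails as soon as embedding dimension $3$ is
allowed.

\begin{introprop}\label{prop:counter}
For every $c>0$ there are a number field and a sequence of orders $\OO_i$ in it, all complete
intersections with $\dim\pp/\pp^2\le3$ for every $\pp$, such that $g(\OO_i)\to\infty$ and
$\liminf_i\log\MM_1(\OO_i)/g(\OO_i)>c$.
\end{introprop}

\section{Definitions and notation}

Implied constants are absolute unless a subscript says otherwise. In particular they never
depend on $r$.

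\subsection{Genus and mass of an order}\label{ss:mass}
Let $\OO$ be an order in a field $K$ of degree $n$, with $\Phi_\R$ real and $\Phi_\C$ complex
places. Then $g(\OO)=g(K)+\log[\OO_K:\OO]$, and Minkowski's inequality gives $n\ll g(K)$ if
$K\ne\Q$. We write $q_v$ for the norm of a finite place $v$ and $\kappa_K$ for the residue of
$\zeta_K$ at $1$.

A \emph{lattice} is a finitely generated $\OO$-submodule $L$ of $K^r$ which spans $K^r$. Give
$K_\infty=K\otimes\R$ the Lebesgue measure, doubled at each complex place. On
$\GL_r(K_\infty)$ put $\tau(x)=|N_{K/\Q}\det x|$ and use the Haar measure $dx/\tau(x)^r$.
Dividing by $d\tau/\tau$ gives a measure on $G^1=\ker\tau$, and we set
\[\Reg(L)=2^{-\Phi_\R}(2\pi)^{-\Phi_\C}\vol(\Aut(L)\backslash G^1).\]
The classical formula of Dirichlet, Minkowski and Siegel (see \cite[Chapter III]{We}) is
\begin{equation}\label{eq:siegel}
\MM_r(\OO_K)=2^{-\Phi_\R}(2\pi)^{-\Phi_\C}\,|\Delta(K)|^{r^2/2}\,
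\kappa_K\,\zeta_K(2)\cdots\zeta_K(r).
\end{equation}

Let $\nu_r(\OO)$ be the number of lattices $L$ with $\OO_KL=\OO_K^r$. It is a product of local
counts, so it is unchanged if $\OO_K^r$ is replaced by any $\OO_K$-lattice $M$. The group
$\Aut(M)$ acts on $\{L:\OO_KL=M\}$. Its orbits are the isomorphism classes, and the orbit of
$L$ has $[\Aut(M):\Aut(L)]=\Reg(L)/\Reg(M)$ elements. Hence
\begin{equation}\label{eq:nu}
\MM_r(\OO)=\nu_r(\OO)\,\MM_r(\OO_K).
\end{equation}

\subsection{Local masses}
Let $A$ be a complete reduced Noetherian local ring of dimension $1$ whose residue field has
$q$ elements. Its total ring of fractions $E$ is a product of local fields, with residue
fields of cardinalities $q_1,\dots,q_b$. Let $\tA$ be the normalization of $A$. Lattices in
$E^r$ and the number $\nu_r(A)=\#\{L:\tA L=\tA^r\}$ are defined as before. We put
\[Z_r(A)=\sum_{L\supset A^r}[L:A^r]^{-r}.\]
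Normalize the additive Haar measure on $E$ by $\vol(A)=1$, write $|\cdot|$ for its modulus,
and let $\mu_A=dx/|\det x|^r$ on $\GL_r(E)$. The next lemma is the usual unfolding of a zeta
integral; compare \cite[\S2]{Yun}.

\begin{lemm}\label{lem:unfold}
Let $\mathcal S$ be a set of lattices containing $A^r$. For a lattice $L$, let $P(L)$ be the
probability that $x^{-1}L\in\mathcal S$, when the $r$ columns of the matrix $x$ are chosen
independently and uniformly in $L$. Then
\[\sum_{L\in\mathcal S}[L:A^r]^{-r}=\sum_{[L]}\frac{P(L)}{\mu_A(\Aut L)} .\]
In particular
\begin{equation}\label{eq:Z}
Z_r(A)=\sum_{[L]}\frac1{\mu_A(\Aut L)},\qquad
\nu_r(A)=[\tA:A]^{r^2}\,Z_r(A)\prod_{j=1}^b\gamma_r(q_j).
\end{equation}
Moreover $Z_r(A)\ge\gamma_r(q)^{-1}$, with equality if $A=\tA$.
\end{lemm}

\begin{proof}
The lattices isomorphic to $L$ and containing $A^r$ are the $x^{-1}L$ with $x$ invertible and
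with columns in $L$. Each comes from one coset $\Aut(L)x$, and
$[x^{-1}L:A^r]^{-r}d\mu_A(x)=dx/\vol(L)^r$. Singular matrices have measure zero. This proves
the first formula, and the expression for $Z_r(A)$ follows.

The lattices with $\tA L=\tA^r$ in a given class form one orbit of $\GL_r(\tA)$. Therefore
$\nu_r(A)=\mu_A(\GL_r(\tA))Z_r(A)$, which is the second formula in \eqref{eq:Z}. Finally, the
free module contributes $\gamma_r(q)^{-1}$ to $Z_r(A)$.
\end{proof}

\subsection{Tsfasman--Vl\u{a}du\c{t} invariants of orders}\label{ss:inv}
The \emph{branch} of $\OO$ at a finite place $v$ is the closure $A_v$ of $\OO$ in $K_v$. Let
$\mathfrak P_v$ be the maximal ideal of $\tA_v$ and let $\cc_v=(A_v:\tA_v)$ be the conductor.
The \emph{type} $t_v$ is the isomorphism class of the inclusion of finite rings
\[A_v/\cc_v\mathfrak P_v\subset\tA_v/\cc_v\mathfrak P_v ,\]
and its \emph{size} $|t_v|$ is the cardinality of the larger ring. There are finitely many
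types of each size. The branch is \emph{smooth} if $A_v=\tA_v$, and \emph{singular} otherwise.
For a smooth branch both rings are the residue field, and we identify $t_v$ with $q_v$.

A lattice with $\tA_vL=\tA_v^r$ contains $\cc_vL=\cc_v\tA_v^r$. So the type determines
$\nu_r(A_v)$. By \eqref{eq:Z} it also determines $Z_r(A_v)$, which we denote by $Z_r(t_v)$.

Let $\Phi_t(\OO)$ be the number of branches of type $t$. A \emph{family} is a sequence of
orders $\OO_i\neq\Z$ with $g(\OO_i)\to\infty$. It is \emph{asymptotically exact} if
$\phi_t=\lim_i\Phi_t(\OO_i)/g(\OO_i)$ exists for every type $t$ and for $t=\R,\C$. All
branches of a given type lie over the same rational prime, so $\Phi_t(\OO)\le n\ll g(\OO)$. A
diagonal argument therefore extracts an asymptotically exact subfamily from any family.

\subsection{Architecture of the proof}
By \eqref{eq:siegel}, \eqref{eq:nu} and \eqref{eq:Z}, the mass is the product of an elementary
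factor, of $\kappa_K\zeta_K(2)\cdots\zeta_K(r)$, and of corrections at the singular points.
Section~\ref{s:mertens} replaces $\kappa_K$ by a short Euler product. Section~\ref{s:descent}
splits each correction into a product over branches and bounds the factors.
Section~\ref{s:main} deduces that the branches of large size are negligible.

\section{Mertens' theorem and the residue}\label{s:mertens}

In this section $K\ne\Q$ has degree $n$ and discriminant $\Delta$, and $g$ is any real number
with $g\ge\max(2,g(K))$. Let $\xi(s)$ be $s(s-1)$ times the completed zeta function of $K$,
and let $\rho$ run over its zeros. We use two facts from \cite[Lemmas 1 and 3]{St}. First, at
most one zero, counted with multiplicity, satisfies $|1-\rho|<1/(8g)$, and it is real. Second,
$\xi'(s)/\xi(s)=\sum_\rho\re\frac1{s-\rho}$ for real $s\ge1$. Hence
\begin{equation}\label{eq:had}
-\frac{\zeta_K'}{\zeta_K}(\sigma)+\sum_\rho\re\frac1{\sigma-\rho}=\frac1{\sigma-1}+O(g)
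\qquad(1<\sigma\le2),
\end{equation}
and every term on the left is positive.

The next two statements follow the interpolation determinant method of \cite{OA}, which works
with $d=4$; see \cite{Ba} for a variant over a fixed base field. We let $d$ vary and keep track
of the dependence on it.

\begin{lemm}\label{lem:interp}
Let $\pi:\C^d\to\C^{d-1}$ be a linear surjection whose kernel is spanned by a vector with
$\Q$-linearly independent coordinates. Let $N,T_1,\dots,T_{d-1}$ be positive integers with
$T_1\cdots T_{d-1}>(dN)^d$. Then every function on $B=\{0,\dots,N-1\}^d$ has the form
$b\mapsto P(\pi b)$, where $P$ is a polynomial with $\deg_{X_j}P<T_j+dN$ for all $j$.
\end{lemm}

\begin{proof}
Otherwise there is a relation $\sum_{b\in\Sigma}c_bP(\pi b)=0$ valid for all such $P$, with
$\emptyset\ne\Sigma\subset B$ and all $c_b\ne0$. Let $\Gamma$ be the convex hull of $\Sigma$.
The dilate $d\Gamma$ contains at most $(dN)^d$ points of $\Z^d$. So there is a polynomial
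$Q\ne0$ with $\deg_{X_j}Q<T_j$ which vanishes on $\pi(d\Gamma\cap\Z^d)$. As $Q\circ\pi$ is a
nonzero polynomial, we can choose $z\in\Z^d$ with $Q(\pi z)\ne0$ at the least possible
Euclidean distance from $d\Gamma$. Let $y$ be the nearest point of $d\Gamma$ and put
$u=z-y\neq0$.

The point $y/d$ lies on the face $F$ of $\Gamma$ where $\langle u,\cdot\rangle$ is maximal.
Since $\dim F<d$, Carath\'eodory's theorem writes $y/d$ as a convex combination of at most $d$
points of $\Sigma\cap F$. One of them, say $a$, has coefficient at least $1/d$, so
$y-a\in(d-1)\Gamma$. If $b\in\Sigma\setminus F$, then $y-a+b\in d\Gamma$ and
$\langle u,a-b\rangle>0$. For small $\varepsilon>0$, the point $y-a+b+\varepsilon(a-b)$ lies
in $d\Gamma$, at distance $\|u-\varepsilon(a-b)\|<\|u\|$ from $z-a+b$. Hence
$Q(\pi(z-a+b))=0$.

The set $\Sigma\cap F$ lies in a rational affine hyperplane of $\C^d$, which $\pi$ maps
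isomorphically onto $\C^{d-1}$. On it the coordinates of $b$ are affine functions of $\pi b$.
Lagrange interpolation thus gives a polynomial $Q_1$ of total degree at most $d(N-1)$ with
$Q_1(\pi a)=1$ and $Q_1(\pi b)=0$ for the other $b\in\Sigma\cap F$. Applying the relation to
$P(X)=Q(X+\pi(z-a))Q_1(X)$ gives $c_aQ(\pi z)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:zero}
Every real zero $\rho\in(0,1)$ of $\zeta_K$ satisfies $1-\rho\gg g^{-3}$.
\end{prop}

\begin{proof}
Take a prime $\ell$ dividing $|\Delta|+1$. The field $K'=K(\sqrt\ell)$ has degree $d=2n\ll g$.
By Minkowski's second theorem applied to $\OO_K$, the field $K'$ has a $\Q$-basis
$\omega_1,\dots,\omega_d$ of algebraic integers whose conjugates have modulus at most
$e^{O(g)}$. Let $\Omega\subset\C$ be the Galois closure of $K'$. Number the embeddings
$\sigma_j:K'\to\Omega$ so that $\sigma_1$ is the inclusion and $\sigma_d$ is the conjugation
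over $K$. Put $\pi b=(\sum_ib_i\sigma_j\omega_i)_{j<d}$. The kernel of $\pi$ is spanned by
$(\sigma_d\omega_i^*)_i$, where $(\omega_i^*)$ is the dual basis for the trace. So
Lemma~\ref{lem:interp} applies.

For an integer $J\ge3d^2$ put
\[N=3dJ^{d-1},\qquad T=J^d,\qquad H=2(3d^2)^d,\qquad M=N^d=(3d)^dT^{d-1}.\]
Then $dN\le T$ and $HT^{d-1}>(dN)^d$. Give the monomial $X^\alpha$ the weight
$\alpha_1+H(\alpha_2+\dots+\alpha_{d-1})$ and the row $((\pi b)^\alpha)_{b\in B}$. Go through
the monomials by nondecreasing weight, keeping a row when it is independent of those already
kept. The lemma, with $T_1=HT$ and $T_j=T$ for $j>1$, shows that we keep $M$ rows, all of
weight less than $2dHT$. Their determinant $D$ is a nonzero integer of $\Omega$.

Each kept row has $\alpha_2+\dots+\alpha_{d-1}<2dT$. So at most
$(2dT)^{d-2}\le M/(9d^2T)$ of them share a value of $\alpha_1$. Summing over kept rows gives
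\[W:=\sum\alpha_1\ge\tfrac12(9d^2T-1)M\ge4d^2TM,\qquad
\sum(\alpha_2+\dots+\alpha_{d-1})\le\frac W{2d}.\]
Hadamard's inequality, applied to each conjugate of $D$, yields
\begin{equation}\label{eq:upper}
\frac{\log|N_{\Omega/\Q}D|}{W[\Omega:\Q]}
\le\frac{M\log M}{2W}+\Big(1+\frac1{2d}\Big)\big(\log N+O(g)\big)
\le\Big(d-\frac12\Big)\log J+O(g).
\end{equation}

Let $p\nmid2\ell\Delta$ be a prime with $H<p\le T$, and let $a_p$ be the number of places of
$K$ of norm $p$. The Frobenius of a prime $\mathfrak Q\mid p$ of $\Omega$ restricts to some
$\sigma_j$ on $K'$. If $j=d$, then $\mathfrak Q\cap K$ has norm $p$. So $j<d$ for a proportion
at least $1-a_p/n$ of the primes $\mathfrak Q$.

For such a prime, replace $X_1^{\alpha_1}$ in each kept monomial by
$X_1^{\alpha_1-pk}(X_1^p-X_j)^k$, where $k=\lfloor\alpha_1/p\rfloor$. Since $p>H$, this adds
only monomials of smaller weight. It therefore adds to each row a combination of earlier kept
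rows, and $D$ is unchanged. The new row is divisible by $\mathfrak Q^k$, so
$v_{\mathfrak Q}(D)\ge W/p-M$. By the estimates of Chebyshev and Mertens, and since
$\log H\ll g^2$, the left side of \eqref{eq:upper} is at least
\[d\log J-\frac1n\sum_{p\le T}\frac{a_p\log p}p-O(g^2).\]
Consequently $\sum_{p\le T}a_p(\log p)/p\ge\frac14\log T-O(g^3)$.

On the other hand, \eqref{eq:had} at $\sigma=1+1/\log T$ shows that the same sum is at most
\[e\Big(\frac1{\sigma-1}-\frac1{\sigma-\rho}\Big)+O(g)\le e(1-\rho)(\log T)^2+O(g).\]
Take $J=\lceil\exp(C_0g^3/d)\rceil$ with $C_0$ a large absolute constant. The two bounds then
give $1-\rho\gg1/\log T\gg g^{-3}$.
\end{proof}

We deduce a truncated form of Mertens' formula, arguing as in \cite[Lemma 4]{St}.

\begin{prop}\label{prop:mertens}
For $2\le Y\le e^g$ and $r\ge1$,
\[\log\big(\kappa_K\zeta_K(2)\cdots\zeta_K(r)\big)
=\sum_{q_v\le Y}\log\gamma_r(q_v)^{-1}+O\Big(\frac g{\log Y}+\log g\Big).\]
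\end{prop}

\begin{proof}
Put $\sigma=1+1/g$, so that both terms on the left of \eqref{eq:had} are $O(g)$. If
$|1-\rho|\ge1/(8g)$, then $|\sigma-\rho|\le9|1-\rho|$, and so
$0\le\re\frac1{s-\rho}\le81\re\frac1{\sigma-\rho}$ for $1\le s\le\sigma$. These zeros
contribute $O(1)$ to $\int_1^\sigma\xi'/\xi$. The remaining zero, if there is one, contributes
$\log\frac{\sigma-\rho}{1-\rho}\ll\log g$ by Proposition \ref{prop:zero}. The discriminant and
gamma factors vary by a bounded factor on $[1,\sigma]$. Hence
\[\log\kappa_K=\log\zeta_K(\sigma)+O(\log g).\]
We have $\sum_vq_v^{-\sigma}\log q_v\ll g$. So the places with $q_v>Y$ contribute
$O(\sum_{q_v>Y}q_v^{-\sigma})=O(g/\log Y)$ to
$\log(\zeta_K(\sigma)\zeta_K(2)\cdots\zeta_K(r))$. At the other places
$q_v^{-1}\le e\,q_v^{-\sigma}$, so replacing $\sigma$ by $1$ costs
$O((\sigma-1)\sum_vq_v^{-\sigma}\log q_v)=O(1)$.
\end{proof}

\section{Descent along the conductor}\label{s:descent}

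\subsection{Plane singularities}
Let $(S,\mm)$ be as in Theorem \ref{th:local}, with residue field $k$. It is a compact unique
factorization domain. Let $A=S/(f)$, with $f$ squarefree of order $m\ge1$. Then $m$ is the
multiplicity of $A$. By Cohen's structure theorem, every completed local ring of a planar
order has this form. The branches through that point are the rings $S/(f_j)$, where $f_j$ runs
over the irreducible factors of $f$.

The ring $A$ is Gorenstein. So $L\mapsto\Hom_A(L,A)$ is an involution on lattices which
reverses inclusions and preserves indices, and $\Ext^1_A(-,A)$ is an exact length-preserving
duality on finite modules \cite{Bass}. In particular
\begin{equation}\label{eq:dual}
Z_r(A)=\sum_{fS^r\subset N\subset S^r}[S^r:N]^{-r}=:Z_r(f).
\end{equation}
We regard a unit $f$ as squarefree of order $0$. The last sum then equals $1$.

\subsection{Separating the branches}
For monogenic rings and $r=1$, the following lemma is the descent of orbital integrals to a
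Levi subgroup, as used in \cite{Yun}.

\begin{lemm}\label{lem:mult}
If $f=f_1f_2$ is squarefree, then $Z_r(f)=Z_r(f_1)Z_r(f_2)$.
\end{lemm}

\begin{proof}
We may assume that neither factor is a unit. Put $A_j=S/(f_j)$, so that $E=E_1\times E_2$, and
let $I=\#S/(f_1,f_2)=[A_1\times A_2:A]$. Send an $A$-lattice $L$ to the pair of lattices
$(L_1,L_2)=(L\cap E_1^r,\mathrm{pr}_2L)$. This map is $\GL_r(E)$-equivariant, and its fibre
over $(L_1,L_2)$ is in bijection with $\Hom_S(L_2,E_1^r/L_1)$.

The torsion $S$-module $L_2$ has depth $1$. By the Auslander--Buchsbaum formula it is the
cokernel of an injective square matrix $\Theta$ over $S$, of size $a$ say. Localizing at the
primes of height one shows that $\det\Theta$ is a unit times $f_2^r$. The fibre is the kernel
of ${}^t\Theta$ on $(E_1^r/L_1)^a$, so its cardinality is $|\det\Theta|_{E_1}^{-r}=I^{r^2}$.

Counting the orbits of $\Aut L_1\times\Aut L_2$ on each fibre, we get
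\[\sum_{[L]}\frac1{\mu_A(\Aut L)}
=\sum_{[L_1],[L_2]}\frac{I^{r^2}}{\mu_A(\Aut L_1\times\Aut L_2)} .\]
Since $\mu_A=I^{r^2}\mu_{A_1}\times\mu_{A_2}$, the result follows from \eqref{eq:Z}.
\end{proof}

\subsection{The conductor of a branch}
Suppose now that $f$ is irreducible, so that $\tA$ is a discrete valuation ring. Let
$\cc=\Hom_A(\tA,A)\subset A$ be the conductor and $\mathfrak a$ its inverse image in $S$.

\begin{lemm}\label{lem:cond}
{\rm(i)} We have $[\tA:A]=[A:\cc]\ge q^{m(m-1)/2}$.

{\rm(ii)} The ideal $\mathfrak a$ contains a squarefree element of order at most $m-1$.
\end{lemm}

\begin{proof}
All lengths are over $S$. Choose generators $x,y$ of $\mm$ with $\mm\tA=x\tA$. The $A$-module
$\tA$ has rank one, hence multiplicity $m$, so $\tA/x^j\tA$ has length $jm$.

(i) The equality comes from duality. The image of $A$ in $\tA/x^m\tA$ is a quotient of
$S/\mm^m$. So $\tA/A$ has length at least $m^2-m(m+1)/2$.

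(ii) The cokernel of $x$ on the finite module $\tA/A$ is $\tA/(A+x\tA)$, of length $m-1$. The
kernel has the same length. As $A/\cc\simeq\Ext^1_A(\tA/A,A)$, it follows that
$S/(\mathfrak a+xS)$ has length $m-1$. But $S/(\mm^m+xS)$ has length $m$. So there is an
element $h\in\mathfrak a\setminus\mm^m$.

If $h$ is a unit we are done. Otherwise write $h=h_1\cdots h_s$ with irreducible factors. The
irreducible elements form an open subset of $\mm$, since their complement is the image of the
compact set $\mm\times\mm$ under multiplication. A proper principal ideal has infinite index
in $S$, hence Haar measure zero. We can therefore move the $h_j$ one at a time, by arbitrarily
small amounts, to pairwise non-associated irreducible elements. Their product is squarefree
and stays in the open set $\mathfrak a\setminus\mm^m$.
\end{proof}

\subsection{Descent}

\begin{prop}\label{prop:descent}
If $f$ is irreducible of order $m$, there is a squarefree $h\in S$ of order at most $m-1$ such
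that $Z_r(f)\le\gamma_r(q)^{-1}Z_r(h)$ for all $r\geq1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:unfold} to $\mathcal S=\{L:A^r\subset L\subset\tA^r\}$. Then $P(L)$ is
the probability that $r$ random elements of $L$ form an $\tA$-basis of $\tA L$. We claim that
$P(L)\ge\gamma_r(q)$.

Let $\tilde k$ be the residue field of $\tA$ and let $U$ be the image of $L$ in
$\tA L\otimes_{\tA}\tilde k\simeq\tilde k^r$. It is a $k$-subspace which spans $\tilde k^r$
over $\tilde k$. Suppose that the first $j$ elements span a $\tilde k$-subspace $V$ of
dimension $j$. Then $U/(U\cap V)$ spans $\tilde k^r/V$, so its dimension over $k$ is at least
$r-j$. The next element thus falls in $V$ with probability at most $q^{j-r}$. The claim follows
by Nakayama's lemma.

Duality maps $\mathcal S$ onto the set of modules between $\cc A^r$ and $A^r$. Taking
$h\in\mathfrak a$ as in Lemma~\ref{lem:cond}, we obtain
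\[\gamma_r(q)Z_r(f)\le\sum_{L\in\mathcal S}[L:A^r]^{-r}
=\sum_{\mathfrak aS^r\subset N\subset S^r}[S^r:N]^{-r}\le Z_r(h).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We prove the upper bound by induction on $m$, starting from $m=0$. Orders add under
multiplication, so Lemma \ref{lem:mult} handles reducible $f$. Proposition \ref{prop:descent}
handles irreducible $f$. If all factors of $f$ have order $1$, the branches are discrete
valuation rings with residue field $k$, and Lemmas \ref{lem:unfold} and \ref{lem:mult} give
equality.

For the lower bound, write $\mm=(x,y)$. For $1\le j\le m$ consider the ideals
\[\mathfrak b=(x^j,\ y-c_1x-\dots-c_{j-1}x^{j-1}),\]
where the $c_i$ run over a set of representatives of $k$. These $q^{j-1}$ ideals are distinct,
have index $q^j$, and contain $\mm^j$, hence $f$. For each of them there are at least
$q^{j(r-1)}$ submodules $N$ with $S^r/N\simeq S/\mathfrak b$. So each $j$ contributes at least
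$1/q$ to the sum, and $N=S^r$ contributes $1$.
\end{proof}

\subsection{Comments}
Suppose that $A$ is monogenic over a discrete valuation ring. Then $Z_r(A)$ is a normalized
orbital integral at a semisimple matrix whose eigenvalues have multiplicity $r$. For $r=1$,
Kivinen and Tsai \cite{KT} compute these integrals exactly in the tamely ramified case; see
\cite{Ob} for recent work on such lattice counts. Yun \cite{Yun} bounds them by counting all
ideals of $S$ up to a colength determined by $[\tA:A]$. We owe to his paper the idea of
counting inside $S$. The additional observation here is that the conductor lies on a plane
curve of smaller multiplicity. This removes the dependence on the index and works in every
rank.

\section{Proof of the main theorem}\label{s:main}

Let $\OO$ be planar. Let $m_v$ be the multiplicity of the branch $A_v$, let $p_v$ be its
residue characteristic, and put $c_v=[\tA_v:A_v]$. Formulas \eqref{eq:nu} and \eqref{eq:Z},
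together with Lemma \ref{lem:mult}, give
\begin{equation}\label{eq:product}
\MM_r(\OO)=[\OO_K:\OO]^{r^2}\MM_r(\OO_K)\prod_{v\ \mathrm{singular}}\gamma_r(q_v)Z_r(A_v).
\end{equation}
The residue field of $A_v$ has between $p_v$ and $q_v$ elements. So Lemma \ref{lem:unfold} and
Theorem \ref{th:local} give
\begin{equation}\label{eq:bounds}
1\le\gamma_r(q_v)^{-1}\le Z_r(A_v)\le\gamma_r(p_v)^{-m_v}=e^{O(m_v/p_v)} .
\end{equation}
Since $\OO\otimes\Z_p\subset\prod_{v\mid p}A_v$, we also have
\begin{equation}\label{eq:index}
\sum_v\log c_v\le\log[\OO_K:\OO]\le g(\OO).
\end{equation}
We first prove a quantitative form of Theorem \ref{th:main} for a single order.

\begin{theo}\label{th:quant}
Let $\OO$ be a planar order with $g=g(\OO)\ge2$. For $r\ge1$ and $2\le Y\le e^g$,
\[\log\MM_r(\OO)=r^2g+\sum_{|t|\le Y}\Phi_t(\OO)\log Z_r(t)-\Phi_\R\log2-\Phi_\C\log2\pi
+O\Big(\frac g{\sqrt{\log Y}}+\log g\Big).\]
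\end{theo}

\begin{proof}
Insert \eqref{eq:siegel} and Proposition \ref{prop:mertens} into \eqref{eq:product}. A place
with $|t_v|\le Y$ has $q_v\le Y$, so its total contribution is exactly $\log Z_r(t_v)$. A
smooth place with $|t_v|>Y$ contributes nothing. By \eqref{eq:bounds}, a singular place with
$|t_v|>Y$ contributes an amount between $0$ and $\log Z_r(A_v)\ll m_v$.

For such a place, Lemma \ref{lem:cond}(i) gives $[\tA_v:\cc_v]=c_v^2$. As
$\cc_v\subset\mathfrak P_v$, we get $Y<|t_v|=c_v^2q_v\le c_v^4$. The same lemma then gives
\[m_v\ll\sqrt{\log c_v}\ll\frac{\log c_v}{\sqrt{\log Y}} .\]
By \eqref{eq:index}, these places contribute $O(g/\sqrt{\log Y})$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:quant} to $\OO_i$ with two fixed values $Y<Y'$. Subtract, divide by
$g(\OO_i)$, and let $i\to\infty$ and then $Y'\to\infty$. All terms are nonnegative, so we
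obtain
\[\sum_{|t|>Y}\phi_t\log Z_r(t)\ll\frac1{\sqrt{\log Y}}\]
uniformly in $r$. In particular the series converges. There are finitely many types with
$|t|\le Y$, and for each type occurring in the family $\log Z_r(t)$ is bounded in $r$ by
\eqref{eq:bounds}. Theorem \ref{th:quant} therefore gives
\[\limsup_{i\to\infty}\ \sup_{r\ge1}\
\left|\frac{\log\MM_r(\OO_i)}{g(\OO_i)}-\beta_r(\FF)\right|\ll\frac1{\sqrt{\log Y}} .\]
Let $Y\to\infty$.
\end{proof}

\section{Applications and examples}

\subsection{Comparison with the maximal order}

\begin{proof}[Proof of Theorem \ref{th:comp}]
The lower bound follows from \eqref{eq:product} and \eqref{eq:bounds}. For the upper bound put
$Y=2+n^{-1}\log[\OO_K:\OO]$. We have $m_v\le[K_v:\Q_{p_v}]$. By \eqref{eq:bounds} and Mertens'
theorem, the places with $p_v\le Y$ contribute at most
$\prod_{p\le Y}\gamma_r(p)^{-n}\le(C_1\log Y)^n$ to the product in \eqref{eq:product}, with
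$C_1$ absolute. A singular place has $m_v\ll\log c_v$ by Lemma \ref{lem:cond}(i). So by
\eqref{eq:bounds} and \eqref{eq:index} the other places contribute at most
$\exp(O(\log[\OO_K:\OO]/Y))=e^{O(n)}$.

For optimality, fix $n\ge2$, let $X$ be large and put $P=\prod_{p\le X}p$. Choose a monic
polynomial of degree $n$ with coefficients in $[0,P)$ which is irreducible modulo every
$p\le X$. Let $\theta$ be a root and $\OO=\Z[P\theta]$. Then $g(\OO)\ll_nX$. Above each
$p\le X$ there is one place, of norm $p^n$, and its branch has multiplicity $n$. By the lower
bound in Theorem~\ref{th:local}, the ratio in Theorem \ref{th:comp} is at least
\[\prod_{p\le X}\gamma_r(p^n)\Big(1+\frac np\Big)\gg_n(\log X)^n .\qedhere\]
\end{proof}

\begin{coro}\label{cor:classical}
For every planar order of degree $n\ge2$ and genus $g$, and every $r\geq1$,
\[\log\MM_r(\OO)=r^2g+O\big(n\log(2+g/n)\big).\]
In particular $\log\MM_1(\OO)\sim\log\sqrt{|\Delta(\OO)|}$ whenever $n/g\to0$.
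\end{coro}

\begin{proof}
Use Theorem \ref{th:comp} and \eqref{eq:siegel}. We have
$\zeta_K(2)\cdots\zeta_K(r)=e^{O(n)}$. Louboutin's bound \cite{Lo} is
$\kappa_K\le(e\,g(K)/(n-1))^{n-1}$. The proof of Proposition \ref{prop:mertens} gives
$\log\kappa_K\ge-O(\log(2+g))$, and $\log(2+g)\ll n\log(2+g/n)$.
\end{proof}

For example, let $f\in\Z[X]$ be monic and irreducible of degree $n$. The
$\GL_{rn}(\Z)$-conjugacy classes of integer matrices of size $rn$ annihilated by $f$ are the
classes of lattices of rank $r$ over $\Z[X]/(f)$. The corollary estimates their number,
weighted by the covolumes of their centralizers, uniformly in $f$, $n$ and $r$.

\subsection{A family with a singular invariant}
By the Golod--Shafarevich criterion there is an infinite unramified tower $(K_i)$ over an
imaginary quadratic field $K_0$ such that $2$ splits completely in every $K_i$. The orders
$\OO_i=\OO_{K_i}[\sqrt8]$ are planar and maximal away from $2$, and
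$g(\OO_i)=[K_i:\Q]\log\sqrt{32|\Delta(K_0)|}$. They have $[K_i:\Q]$ singular branches, all
isomorphic to $A=\Z_2[\sqrt8]$. Towers of fields are asymptotically exact \cite{TV}, so this
family is too.

Here $\tA/\cc=\mathbb F_2[\epsilon]/(\epsilon^2)$ and $A/\cc=\mathbb F_2$. Thus $\nu_1(A)=3$,
and $Z_1(A)=3$ by \eqref{eq:Z}. The type of $A$ therefore contributes the nonzero term
$\log3/\log\sqrt{32|\Delta(K_0)|}$ to $\beta_1$. By comparison, every smooth branch has
$Z_1\le2$.

\subsection{Embedding dimension three}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\alpha,\beta$ be algebraic integers of degree $k\ge2$ such that $K=\Q(\alpha,\beta)$ has
degree $k^2$. For a prime $p$ put $\OO^{(p)}=\Z[p\alpha,p\beta]$. This ring is the quotient of
$\Z[X,Y]$ by the minimal polynomials of $p\alpha$ and $p\beta$. So it is a complete
intersection of embedding dimension at most $3$. It has the basis $p^{a+b}\alpha^a\beta^b$
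with $0\le a,b<k$, whence
\[g(\OO^{(p)})=k^2(k-1)\log p+g(\Z[\alpha,\beta]).\]
Since $\OO^{(p)}\subset\Z+p\OO_K$, every subgroup $L$ with $\Z+p\OO_K\subset L\subset\OO_K$ is
an $\OO^{(p)}$-lattice with $\OO_KL=\OO_K$. These subgroups correspond to the subspaces of
$\mathbb F_p^{k^2-1}$, so there are at least $p^{\lfloor(k^2-1)^2/4\rfloor}$ of them. By
\eqref{eq:nu},
\[\liminf_{p\to\infty}\frac{\log\MM_1(\OO^{(p)})}{g(\OO^{(p)})}
\ge\frac{\lfloor(k^2-1)^2/4\rfloor}{k^2(k-1)} .\]
The right side equals $7/6$ for $k=4$ and tends to infinity with $k$.
\end{proof}

\end{document}
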